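\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Md}{{\rm Mindim}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[The minimal dimension of a finite simple group]{The minimal dimension of a finite simple group: \\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness, Garonzi and Lucchini proved that every nonabelian finite simple group other than ${\rm U}_4(2)$ has three conjugate maximal subgroups with trivial intersection, and they determined the minimal dimension of each non-classical simple group. We give a simpler proof of their theorem. For classical groups we write down bases of size three by linear algebra, with one construction covering almost all unitary, symplectic and orthogonal groups. For $G_2(q)$ a short direct argument gives a base of size two. The lower bounds on the minimal dimension all come from one observation on blocks of imprimitivity. The groups of Lie type are treated without machine computation and without appeal to earlier results on base sizes or fixed point ratios.
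\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a nonabelian finite simple group. A set of maximal subgroups of $G$ is \emph{irredundant} if its intersection grows whenever a member is removed. Garonzi and Lucchini \cite{GL} defined the \emph{minimal dimension} $\Md(G)$ as the least size of an irredundant set that is maximal under inclusion.

Two related invariants were introduced in \cite{BGL}. The first, $\alpha(G)$, is the least number of maximal subgroups with trivial intersection. For the second, write $b(G,H)$ for the \emph{base size} of $G$ on the cosets of $H$, that is, the least number of conjugates of $H$ with trivial intersection. Then $\beta(G)$ is the minimum of $b(G,H)$ over the maximal subgroups $H$. A smallest set of maximal subgroups with trivial intersection is maximal irredundant, and any two distinct maximal subgroups form an irredundant set. Hence
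\begin{equation}\label{e:chain}
2 \leqs \Md(G) \leqs \alpha(G) \leqs \beta(G).
\end{equation}

The alternating groups were dealt with in \cite{GL}, where the answer involves the set
\[
\mathcal{A} = \{2p \,:\, \mbox{$p \ne 11$ is a prime and $2p-1$ is not a prime power}\}.
\]
The general result is the following theorem of Burness, Garonzi and Lucchini \cite[Theorem 1]{BGL}, of which we give a new proof.

\begin{theorem}\label{t:main}
Let $G$ be a nonabelian finite simple group.
\begin{itemize}
\item[{\rm (i)}] If $G$ is alternating, sporadic or exceptional of Lie type, then $\Md(G)$, $\alpha(G)$ and $\beta(G)$ coincide. Their common value is $3$ if $G$ is ${\rm M}_{22}$, $G_2(2)'$, or $A_n$ with $n \in \{6,7,8,11,12\} \cup \mathcal{A}$, and it is $2$ otherwise.
\item[{\rm (ii)}] If $G$ is classical and $G \not\cong {\rm U}_4(2)$, then $\Md(G) \leqs \alpha(G) \leqs \beta(G) \leqs 3$. For $G = {\rm U}_4(2)$ we have $\Md(G) = \alpha(G) = 3$ and $\beta(G)=4$.
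\end{itemize}
\end{theorem}

For classical groups, the proof in \cite{BGL} combines a theorem of Burness, Guralnick and Saxl on field extension subgroups, work of James on imprimitive subgroups, Burness's fixed point ratio estimates, explicit bases for certain orthogonal groups, and many {\sc Magma} calculations. For $E_6^{\e}(q)$ and $E_7(q)$ it quotes base size results from \cite{BH}. For $G_2(q)$ it needs a theorem on algebraic groups from \cite{BGS2} and an appendix by Burness and Guralnick. The later extension to almost simple groups \cite{BGL2} also draws heavily on the base size literature, and we know of no other proof.

\begin{remk}
The simplifications, and their debts to earlier work, are as follows.
\begin{itemize}
\item[(a)] For most groups with a form, our base consists of a nondegenerate subspace and the graphs of two linear maps defined on it. The use of graphs is a familiar device: see \cite[Section 4]{BGS2}, \cite[Section 3]{HLM} and \cite[Section 6.4]{BGL}. The point of Proposition \ref{p:main} is that two maps with totally singular images suffice, whatever the field and the type of form. For linear groups we split an endomorphism into its semilinear components.
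\item[(b)] For exceptional groups other than $G_2(q)'$ we use the counting method of Liebeck and Shalev \cite{LSh}, mostly with the subgroups chosen in \cite{BGL}. As in \cite{BGL,BH} we restrict the Lie algebra to a subgroup of maximal rank, but a crude eigenspace bound removes the need to work out the fusion of conjugacy classes.
\item[(c)] For $G_2(q)$ with $q$ even, two paragraphs on the $6$-dimensional module take the place of the appendix to \cite{BGL}, which uses the same model of the action. For $q$ odd we carry out directly, in the finite group, an idea from \cite{BGS2}: take two involutions whose product is regular unipotent.
\item[(d)] Lemma \ref{l:block} replaces the case analysis and the computer searches that give $\Md(G) \geqs 3$ in \cite{BGL,GL}.
\end{itemize}
\end{remk}

\begin{remk}
We assume the classification of finite simple groups, together with standard data on maximal subgroups \cite{BHR,Atlas,KL,LPS,LSS} and conjugacy classes \cite{Atlas,LieS,Lu}. Two theorems on base sizes are quoted, one for sporadic groups \cite{BOW} and one for alternating groups \cite{BGS}. Both precede \cite{BGL} and play the same role there, and their proofs involve computation. Our subject is Theorem \ref{t:main}; we do not recover the further exact values for classical groups in \cite[Section 6]{BGL}.
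\end{remk}

Section \ref{s:prel} contains two general lemmas. Sections \ref{s:spor}--\ref{s:cla} treat the sporadic, alternating, exceptional and classical groups in turn. Our notation for simple groups, and for the type of a maximal subgroup, is that of \cite{KL}. Facts about individual small groups are taken from the Atlas \cite{Atlas}.

\section{Preliminaries}\label{s:prel}

Throughout, $G$ is a nonabelian finite simple group. By \eqref{e:chain}, all three invariants equal $2$ as soon as $\beta(G) = 2$. On the other hand, $\alpha(G) \geqs 3$ if $|H|^2>|G|$ for every maximal subgroup $H$. The first lemma is a form of the counting argument in \cite{LSh}.

\begin{lem}\label{l:count}
Let $H<G$ and partition the elements of prime order in $H$ into sets $P_1, \ldots, P_k$. Suppose that $|x^G| \geqs b_i$ for all $x \in P_i$, and that either
\begin{itemize}
\item[{\rm (a)}] $|P_1 \cup \cdots \cup P_i| \leqs a_i$ for all $i$; or
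\item[{\rm (b)}] $|P_i| \leqs a_i$ for all $i$, and no $G$-class meets two of the $P_i$.
\end{itemize}
If $\sum_i a_i^c/b_i^{c-1}<1$ for a positive integer $c$, then $b(G,H) \leqs c$.
\end{lem}

\begin{proof}
The expected number of elements of prime order common to $c$ random conjugates of $H$ is $\sum_C |C \cap H|^c/|C|^{c-1}$, where $C$ runs over the $G$-classes of such elements. Assign each class meeting $H$ to the last $P_i$ that it meets. The classes assigned to $P_i$ contribute at most $a_i^c/b_i^{c-1}$.
\end{proof}

If $\Md(G) = 2 < \alpha(G)$, then there is a maximal irredundant set $\{A,B\}$ with $A \cap B \ne 1$. We call this a \emph{bad pair}, and we always write $D = A \cap B$.

\begin{lem}\label{l:block}
Let $\{A,B\}$ be a bad pair, let $G$ act primitively on $\Omega$, and let $\omega \in \Omega$ be moved by $D$. Then $X_{\omega} < D < X$ for some $X \in \{A,B\}$. In particular, $D_{\omega} = X_{\omega}$, the orbit $\omega^D$ is a nontrivial block for $X$ on $\omega^X$, and $|\omega^D| \leqs |\Omega|/2$.
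\end{lem}

\begin{proof}
The maximal subgroup $G_{\omega}$ does not contain $D$, so it differs from $A$ and $B$. Hence $\{A,B,G_{\omega}\}$ is redundant. Its intersection $D_{\omega}$ is not $A \cap B$, so it is $A_{\omega}$ or $B_{\omega}$.
\end{proof}

\section{Sporadic groups}\label{s:spor}

\begin{thm}\label{t:spor}
Theorem \ref{t:main} holds for the sporadic groups.
\end{thm}

\begin{proof}
The tables of base sizes in \cite{BOW} give $\beta({\rm M}_{22})=3$, and $\beta(G)=2$ for the other sporadic groups. Let $G = {\rm M}_{22}$. Two maximal subgroups $H,K$ satisfy $|H||K|>|G|$ unless both lie in the single class of subgroups ${\rm L}_2(11)$. Since $\beta(G)=3$, it follows that $\alpha(G)=3$.

Suppose there is a bad pair, and apply Lemma \ref{l:block} to the action of degree $22$. A maximal subgroup $X$ is primitive on each of its orbits, with three exceptions:
\[
\begin{array}{lccc} \hline
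X & |\omega^X| & \mbox{block size} & \mbox{order of block stabiliser} \\ \hline
2^4{:}S_5 & 20 & 4 & 384 \\
2^3{:}{\rm L}_3(2) & 14 & 2 & 192 \\
{\rm M}_{10} & 12 & 6 & 360 \\ \hline
\end{array}
\]
No other block sizes occur. Indeed, a three-point stabiliser in $G$ has orbits of lengths $3$ and $16$ on the remaining points, $2^3{:}{\rm L}_3(2)$ is perfect, and ${\rm M}_{10}$ has no subgroup of index $3$, $4$ or $6$. Thus $|D|$ determines the row, and all nontrivial $D$-orbits have the same length $\ell$. If $\ell=2$ then $D$ is a $2$-group, whereas $|D|=192$. If $\ell = 4$ or $6$ then $D$ fixes at least two points, so $|D|$ divides $960$, which is also false. Hence $\Md(G)=3$.
\end{proof}

\section{Alternating groups}\label{s:alt}

\begin{thm}\label{t:alt}
Theorem \ref{t:main} holds for $G = A_n$, $n \geqs 5$.
\end{thm}

We use the following part of \cite[Corollary 1.5]{BGS}, whose imprimitive case is due to James \cite{James}. If $n \geqs 9$ and $H$ is maximal in $G$, then $b(G,H)=2$ whenever
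\begin{itemize}
\item[(A1)] $H$ is primitive and $(n,H) \ne (9,{\rm P\Gamma L}_2(8))$, $(11,{\rm M}_{11})$, $(12,{\rm M}_{12})$; or
\item[(A2)] $H = (S_k \wr S_l) \cap G$, where either $k \geqs 3$ and $l \geqs k+3$, or $k \geqs 5$ and $l = k+2$.
\end{itemize}

\begin{proof}
Suppose first that $n \notin \{6,7,8,11,12\} \cup \mathcal{A}$. Here we follow \cite{GL}. For $n=5$ the stabilisers of $\{1,2\}$ and $\{1,3\}$ meet trivially. For $n \geqs 9$, write $n=kl$ with $k \geqs 3$ as small as possible. If (A2) does not apply, then $n$ is $15$, $16$, $20$, $p$, $p^2$ or $2p$, with $p$ an odd prime. In each case $G$ has a proper primitive subgroup, namely one of ${\rm L}_4(2)$, ${\rm AGL}_4(2)$, $C_p$, ${\rm ASL}_2(p)$, ${\rm L}_2(n-1)$ and ${\rm M}_{22}$. So (A1) gives $\beta(G)=2$; note that ${\rm ASL}_2(3)$ is maximal in $A_9$.

Now let $n \in \{6,7,8,11,12\} \cup \mathcal{A}$. We first check that $\beta(G) \leqs 3$. For $A_6 \cong {\rm L}_2(9)$ take three points of the projective line, and for $n = 7,8$ take the subsets $\{1,2,3\}$, $\{3,4,5\}$, $\{5,6,1\}$. For $n=11$ apply Lemma \ref{l:count}(b) to ${\rm M}_{11}$. It has $605$ elements of order $2$ or $3$, in $G$-classes of size at least $17325$, and $3024$ elements of order $5$ or $11$, in $G$-classes of size at least $798336$.

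For even $n \geqs 12$ we use the primitive action on partitions of $\mathbb{Z}/n\mathbb{Z}$ into pairs. The partitions with parts $\{2i,2i+1\}$ and $\{2i-1,2i\}$ are both preserved only by the maps $x \mapsto x+2j$ and $x \mapsto 2j+1-x$. Form a third partition from the first by regrouping $0,\ldots,5$ as $\{0,2\}$, $\{1,5\}$, $\{3,4\}$. If one of these maps preserves it, then it fixes $\{0,2\}$, the only part with difference $\pm 2$, and so it is the identity.

Next, $\alpha(G) \geqs 3$. For $n = 6,7,8,11,12$ the least order of a maximal subgroup is $24$, $72$, $360$, $7920$, $15552$, respectively. For $n = 2p \in \mathcal{A}$ there is no proper primitive subgroup (see \cite[Lemma 1]{GL}), so the least order is $2^{p-1}p!$. In every case its square exceeds $|G|$.

Finally, suppose there is a bad pair, and take $\omega$ and $X$ as in Lemma \ref{l:block} for the natural action. Since $X$ is imprimitive on an orbit, $X = (S_k \wr S_l) \cap G$ for some $k,l \geqs 2$. Then $D_{\omega} = X_{\omega}$ has orbits of lengths $1$, $k-1$ and $n-k$. No $D$-orbit is longer than $n/2$, so $l=2$ and $D = (S_k \times S_k) \cap G$. The other member $Y$ of the pair properly contains $D$, so it is transitive. It contains a $3$-cycle, so it is imprimitive. Its block through $\omega$ is a union of $D_{\omega}$-orbits, which forces $Y=X$, a contradiction.
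\end{proof}

\section{Exceptional groups}\label{s:ex}

\begin{thm}\label{t:ex}
Let $G$ be an exceptional group of Lie type over $\F_q$. Then $\beta(G)=2$ unless $G = G_2(2)'$, in which case $\Md(G) = \alpha(G) = \beta(G)=3$.
\end{thm}

The maximality of the subgroups used below is recorded in \cite[Tables 5.1 and 5.2]{LSS}, or in \cite{Atlas} for ${}^2G_2(3)'$ and ${}^2F_4(2)'$.

\begin{lem}\label{l:tori}
If $G$ is ${}^2B_2(q)$, ${}^2G_2(q)'$, ${}^2F_4(q)'$, ${}^3D_4(q)$ or $E_8(q)$, then $\beta(G)=2$.
\end{lem}

\begin{proof}
In the table, $H$ has at most $a$ elements of prime order, and their $G$-classes have size at least $b$ (see \cite{LieS,Lu}, and compare \cite[Proposition 2.11]{BT}). We write $\Phi_i$ for the $i$th cyclotomic polynomial evaluated at $q$.
\[
\begin{array}{llll} \hline
G & H & a & b \\ \hline
{}^2B_2(q) & D_{2(q-1)} & 2(q-1) & (q-1)q^2 \\
{}^2G_2(q),\ q \geqs 27 & (q-\sqrt{3q}+1){:}6 & 6q & (q-1)q^3 \\
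{}^2F_4(q),\ q \geqs 8 & (q+1)^2{:}{\rm GL}_2(3) & 48(q+1)^2 & (q-1)q^{10} \\
{}^3D_4(q) & \Phi_{12}{:}4 & 2\Phi_{12} & (q^6-1)\Phi_{12} \\
E_8(q) & \Phi_{15}{:}30 & 30q^8 & q^{58} \\ \hline
\end{array}
\]
In each row $a^2<b$, so Lemma \ref{l:count} applies. In ${}^2G_2(3)' \cong {\rm L}_2(8)$, the stabilisers of the subsets $\{0,\infty\}$ and $\{1,\infty\}$ of the projective line meet trivially.

In ${}^2F_4(2)'$ take $H = 5^2{:}4A_4$. It has $30$ involutions centralising an element of order $5$, $25$ involutions centralising an element of order $3$, $200$ elements of order $3$ and $24$ of order $5$. These four sets lie in $G$-classes of sizes $1755$, $11700$, $166400$ and $359424$, so Lemma \ref{l:count}(b) applies with $c=2$.
\end{proof}

For types $F_4$, $E_6$ and $E_7$, let $\bar{G}$ be the ambient adjoint algebraic group and put $\delta(x) = \dim x^{\bar{G}}$. For $x \in G$ of prime order, the lists of classes in \cite[Chapter 22]{LieS} and \cite{Lu} show that $\delta(x) \geqs d$ implies $|x^G|>q^s$ in the following cases; in the starred case $x$ is assumed to be semisimple.
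\begin{equation}\label{e:classes}
\begin{array}{c|cccc|cc|c}
G & \multicolumn{4}{c|}{F_4(q)} & \multicolumn{2}{c|}{E_6^{\e}(q)} & E_7(q) \\ \hline
d & 1 & 18 & 24 & 34^* & 38 & 54 & 56 \\
s & 16 & 21 & 28 & 35 & 39 & 51 & 52
\end{array}
\end{equation}
Write $\mu(y)$ for the largest dimension of an eigenspace of a linear map $y$, and call $y$ \emph{regular} if it has a cyclic vector. Vector spaces in the next lemma are over $\bar{\F}_q$.

\begin{lem}\label{l:dim}
\leavevmode
\begin{itemize}
\item[{\rm (i)}] Let $\bar{H} \leqs \bar{G}$ be closed and let $Z = {\rm Lie}(\bar{G})/{\rm Lie}(\bar{H})$. Then
\[
\delta(x) \geqs \dim x^{\bar{H}} + {\rm codim}\, C_Z(x) \quad \mbox{for all $x \in \bar{H}$.}
\]
\item[{\rm (ii)}] Let $x \in {\rm GL}(M)$ and $y \in {\rm GL}(N)$. If $x$ is regular, then $\mu(x \otimes y) \leqs \dim N$. If $\dim M = 3$ and $x$ is not scalar, then $\mu(x \otimes y) \leqs \dim N + \mu(y)$.
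\end{itemize}
\end{lem}

\begin{proof}
The $C_{\bar{G}}(x)$-orbit of the trivial coset in $\bar{G}/\bar{H}$ is fixed pointwise by $x$, so its tangent space lies in $C_Z(x)$. Thus $\dim C_{\bar{G}}(x) - \dim C_{\bar{H}}(x) \leqs \dim C_Z(x)$, which is (i).

If $x$ is regular, then a vector in a given eigenspace of $x \otimes y$, viewed as a map $M^* \to N$, is determined by its value on a cyclic vector. If $x$ is not scalar, then it is regular on some invariant $2$-space $M_0$, and we add the bounds for $M_0 \otimes N$ and $(M/M_0) \otimes N$.
\end{proof}

The modules $Z$ below can be read off from the root systems; see also \cite[Chapter 12]{Thomas}. A non-scalar element of ${\rm SL}_3$ lies in a class of dimension $6$ if it is regular, and $4$ otherwise. The nontrivial non-regular elements of ${\rm PGL}_3^{\e}(q)$ are the $q^2(q^2+\e q+1)(q-\e-1)$ homologies and the $(q^3-\e)(q+\e)$ elations, so there are fewer than $q^5+q$ of them.

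\begin{lem}\label{l:e67}
If $G = E_7(q)$ or $E_6^{\e}(q)$, then $\beta(G)=2$.
\end{lem}

\begin{proof}
In $E_7(q)$ take $H$ of type ${\rm L}_2(q^7).7$, so $|H|<7q^{21}$ and $\bar{H}^{\circ} = A_1^7$. Here $Z$ is a sum of seven $16$-dimensional modules, each a tensor product of four natural modules. A nontrivial element of $H \cap \bar{H}^{\circ}$ is regular in every factor, so it fixes at most half of each summand. The other elements of $H$ permute the summands cyclically. Hence $\delta(x) \geqs 56$ for all $1 \ne x \in H$. Since $49q^{42}<q^{52}$, Lemma \ref{l:count} applies.

In $E_6^{\e}(q)$ take $H = {\rm L}_3^{\e}(q^3).3$. Then $\bar{H}^{\circ} = A_2^3$, and $Z$ is the sum of $M_1 \otimes M_2 \otimes M_3$ and its dual, where the $M_i$ are natural modules. Let $x \in H$ have prime order. If $x \in \bar{H}^{\circ}$, then its three components are non-scalar, and either all or none of them are regular. By Lemma \ref{l:dim}, in the regular case $\delta(x) \geqs 18+2(27-9) = 54$, and in the other case $\delta(x) \geqs 12 + 2(27-9-3-2) = 38$.

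If $x \notin \bar{H}^{\circ}$, then $x$ has order $3$ and permutes the factors cyclically. It permutes the lines spanned by a suitable tensor basis in $11$ cycles, so $\delta(x) \geqs 16+2(27-11)=48$. These elements are field automorphisms of ${\rm L}_3^{\e}(q^3)$, so by \cite[Proposition 4.9.1]{GLS} their number is at most $2|{\rm PGL}_3^{\e}(q^3):{\rm PGL}_3^{\e}(q)|<4q^{16}$.

Let $P_2$ consist of the regular elements of prime order, and $P_1$ of all the others. By \eqref{e:classes}, the sum in Lemma \ref{l:count}(a) is at most
\[
(5q^{16})^2/q^{39} + (2q^{24})^2/q^{51}<1. \qedhere
\]
\end{proof}

\begin{lem}\label{l:f4}
If $G = F_4(q)$, then $\beta(G)=2$.
\end{lem}

\begin{proof}
Choose $\e$ with $(3,q-\e)=1$, put $L = {\rm SL}_3^{\e}(q)$ and take $H = (L \times L).2$. Then $\bar{H}^{\circ} = A_2\tilde{A}_2$, and $Z$ is the sum of two modules of the form $M \otimes N$. Here $M$ is a $3$-dimensional natural module for the first factor, and $N$ has the composition factors of the symmetric square of one for the second.

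A non-scalar element of the second factor has $\mu \leqs 4$ on $N$. For $q$ even, this is because it is non-scalar on both $3$-dimensional composition factors. For $q$ odd, take an invariant $2$-space on which it is non-scalar. This gives a filtration of $N$ with factors of dimensions $3,2,1$, and the element is non-scalar on the first two.

Partition the elements of prime order in $H$ as follows, writing $(x_1,x_2)$ for an element of $L \times L$.
\[
\begin{array}{clcc} \hline
i & P_i & \delta(x) \geqs & a_i \\ \hline
1 & \mbox{one $x_j$ trivial, the other non-regular} & 1 & 3q^5 \\
2 & \mbox{one $x_j$ trivial, the other regular} & 6+2(18-12) = 18 & 2q^8 \\
3 & \mbox{all elements outside $P_1 \cup P_2 \cup P_4$} & 8+2(18-10) = 24 & \frac{3}{2}q^{13} \\
4 & \mbox{$x_1$ regular semisimple, $x_2 \ne 1$} & 10+2(18-6) = 34 & q^{16} \\ \hline
\end{array}
\]
For elements of $L \times L$, the bounds on $\delta(x)$ come from Lemma \ref{l:dim}. An involution outside $L \times L$ induces graph automorphisms on both factors and swaps the summands of $Z$, so it has $\delta(x) \geqs 10+18$. There are at most $|L:{\rm SL}_2(q)|^2 \leqs (q^5+q^2)^2$ such involutions.

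The last column bounds $|P_1 \cup \cdots \cup P_i|$. For $i=3$, we count the elements of $P_1 \cup P_2$, the unipotent elements of $L \times L$, the pairs with $x_1$ a homology and the outer involutions, obtaining at most
\[
2q^8 + q^{12} + (q^5-q^4+q^3)q^8 + (q^5+q^2)^2 < \tfrac{3}{2}q^{13}.
\]
For $i=4$ we use $|L| \leqs q^8-q^5$. By \eqref{e:classes}, the sum in Lemma \ref{l:count}(a) is at most
\[
9q^{-6}+4q^{-5}+\tfrac{9}{4}q^{-2}+q^{-3} \leqs 61/64. \qedhere
\]
\end{proof}

\begin{lem}\label{l:g2}
Let $G = G_2(q)$ with $q \geqs 3$, and let $H$ be the maximal subgroup of type ${\rm L}_2(q) \times {\rm L}_2(q)$. Then $b(G,H)=2$.
\end{lem}

\begin{proof}
Let $q$ be even, so $H = {\rm SL}(M_1) \times {\rm SL}(M_2)$ with $M_i = \la e_i,f_i \ra$. The $6$-dimensional symplectic module for $G$ restricts to $H$ as $W \perp (M_1 \otimes M_2)$, where $W$ is the Frobenius twist of $M_2$. Thus $H$ is the stabiliser of $W$. Since $|G:H| = q^4(q^4+q^2+1)$ is the number of nondegenerate $2$-spaces, $G$ is transitive on them. Let $w_1,w_2 \in W$ correspond to $e_2,f_2$, put $y_1 = e_1 \otimes e_2$ and $y_2 = f_1 \otimes f_2$, and define
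\[
\varphi: W \to Y = \la y_1,y_2 \ra, \qquad w_1 \mapsto cy_1, \quad w_2 \mapsto c(y_1+y_2).
\]
The graph $\{w+\varphi w : w \in W\}$ is degenerate for at most one $c \in \F_q$. As $q \geqs 4$, we can make it nondegenerate with $c \ne 0$.

Suppose $h = (h_1,h_2) \in H$ fixes this graph, so $h$ fixes $Y$ and commutes with $\varphi$. Then $h$ preserves $\{\la y_1 \ra, \la y_2 \ra\}$, since these are the only lines of pure tensors in $Y$. Hence $h$ preserves $\{\la w_1 \ra, \la w_2 \ra\}$, and therefore also $\{\la y_1 \ra, \la y_1+y_2 \ra\}$. So $h$ fixes three lines of $Y$, and it is scalar on $Y$ and on $W$. This gives $h_2=1$. Then $h$ is trivial on $Y$, which gives $h_1=1$.

Now let $q$ be odd. Fix a Borel subgroup $UT$ with simple roots $a$ (short) and $b$ (long), and let $U_i$ be the product of the root subgroups of height at least $i$. We may take $H = C_G(t)$, where $t \in T$ and $a(t) = b(t) = -1$. Put $g = x_a(1)x_b(1)$. An element $h \in H \cap H^g$ centralises $u = tt^g \in x_a(2)x_b(2)U_2$. This element is regular unipotent, so it lies in a unique Borel subgroup and $C_G(u) \leqs U$. Hence $h \in C_U(t)$, that is, $h = x_{a+b}(r)x_{3a+b}(s)$. The commutator relations give $[h,u] \in x_{2a+b}(\pm 4r)U_4$, so $r=0$. Then $[h,u] = x_{3a+2b}(\pm 2s)$, so $s=0$.
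\end{proof}

\begin{lem}\label{l:u33}
If $G = G_2(2)' \cong {\rm U}_3(3)$, then $\Md(G) = \alpha(G) = \beta(G)=3$.
\end{lem}

\begin{proof}
Proposition \ref{p:main} below gives $\beta(G) \leqs 3$. The maximal subgroups have orders $216$, $168$ and $96$, so $\alpha(G) \geqs 3$. Suppose there is a bad pair, and let $D$ have $k$ orbits on the $28$ isotropic points. By Lemma \ref{l:block}, $|D_{\omega}| \geqs 96/28>3$ for every $\omega$. A nontrivial element of $G$ fixes at most four points, so
\[
112 \leqs \sum_{\omega}|D_{\omega}| = k|D| \leqs 28+4(|D|-1).
\]
Thus $|D| \geqs 22$. Two point stabilisers meet in a group of order $8$, so $D$ is a proper subgroup of ${\rm L}_2(7)$ or of a group of order $96$. Hence $|D| \in \{24,32,48\}$.

If $|D|=24$, then $k=5$ and the upper bound is attained, although an element of order $3$ fixes only one point. If $|D|=32$, then $D$ is a Sylow $2$-subgroup, so it contains the diagonal subgroup for some orthonormal basis. Under this subgroup $\la (1,1,1) \ra$ has an orbit of length $16$, contrary to Lemma \ref{l:block}. If $|D|=48$, then $D$ has index $2$ in both $A$ and $B$, so it is normal in $G$. Each case is impossible.
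\end{proof}

Theorem \ref{t:ex} is now proved.

\section{Classical groups}\label{s:cla}

\begin{thm}\label{t:cla}
Let $G$ be a simple classical group. Then $\beta(G) \leqs 3$ unless $G \cong {\rm U}_4(2)$, in which case $\Md(G) = \alpha(G) = 3$ and $\beta(G)=4$.
\end{thm}

Let $V$ be the natural module and $n = \dim V$. We may assume that $n \geqs 3$, $4$, $7$ in the unitary, symplectic and orthogonal cases respectively, and that $q$ is odd for orthogonal groups of odd dimension. The groups ${\rm L}_4(2) \cong A_8$ and ${\rm Sp}_4(2)' \cong A_6$ were treated in Section \ref{s:alt}. We work with matrices, so a base is a set of points whose stabiliser consists of scalars. For the maximality of the subgroups that we use, see \cite[Chapter 8]{BHR} if $n \leqs 12$ and \cite[Section 3.5]{KL} otherwise.

\subsection{Linear groups}

\begin{prop}\label{p:lin}
If $G = {\rm L}_n(q)$, then $\beta(G) \leqs 3$.
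\end{prop}

\begin{proof}
For $n=2$ take three points of the projective line. In ${\rm L}_3(4)$ every nontrivial class has size at least $315$, and the maximal subgroup $3^2{:}Q_8$ has $17$ elements of prime order, so Lemma \ref{l:count} applies.

In the other cases, write $n=rm$ with $r$ the least prime divisor of $n$. View $V$ as a space over $K = \F_{q^r}$ with basis $e_1, \ldots, e_m$, and let $\sigma$ generate ${\rm Gal}(K/\F_q)$. Let $\Gamma$ be the group of $K$-semilinear elements of ${\rm GL}_n(q)$, and let $H$ be the corresponding maximal subgroup of $G$. Since $\Gamma$ contains elements of every determinant, we are free to conjugate by elements of ${\rm GL}_n(q)$.

Suppose $m=1$. Then $H = T.n$, where $T$ is cyclic of order prime to $n$. A preimage of any nontrivial element of $T$ generates the field $K$, so $T \cap T^g=1$ for $g \in G \setminus H$. Thus $|H \cap H^g|$ divides the prime $n$. As $H$ is core-free, a third conjugate reduces the intersection to $1$.

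Now suppose $m \geqs 2$. We claim that if $s$ is a singular $\sigma$-semilinear map and $1+s$ is invertible, then every $h \in \Gamma \cap \Gamma^{1+s}$ commutes with $s$. Indeed, $h+sh = h'+h's$ for some $h' \in \Gamma$. The space ${\rm End}_{\F_q}(V)$ is the direct sum of the spaces of $\tau$-semilinear maps, for $\tau \in \la \sigma \ra$. Each side of the equation has exactly one invertible component, so $h=h'$ and the claim follows.

We apply the claim to the $\sigma$-semilinear maps given by
\[
se_i = e_{i+1} \ \ (i<m), \qquad se_m=0, \qquad s'e_i = c_ie_1.
\]
Here $\lambda \in K \setminus \F_q$ is fixed and
\[
(c_1, \ldots, c_m) = \begin{cases}
(0,1,\lambda,0,\ldots,0) & \mbox{if $r$ is odd (so $m \geqs 3$)}, \\
(0,\lambda,1,0,\ldots,0) & \mbox{if $r=2$ and $m \geqs 3$}, \\
(c,\lambda), \mbox{ where } c^{q+1} \ne 0,1 & \mbox{if $n=4$ and $q \geqs 3$}.
\end{cases}
\]
Both maps are singular, and $1+s$ and $1+s'$ are invertible. Let $h \in \Gamma$ be $\tau$-semilinear and commute with $s$ and $s'$. It fixes the image of $s'$, so $he_1 = ae_1$ for some $a \in K^{\times}$. Commuting with $s$ gives $he_i = a^{\sigma^{i-1}}e_i$, and commuting with $s'$ then gives
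\[
c_i^{\tau}a = c_ia^{\sigma^i} \quad \mbox{for all $i$.}
\]
If $r$ is odd, then $i=2$ gives $a \in \F_q$ and $i=3$ gives $\tau=1$. If $r=2$, then $i=2$ gives $\tau=1$, and $i=3$ (or $i=1$ when $n=4$) gives $a \in \F_q$. So $h$ is a scalar.
\end{proof}

\subsection{Unitary, symplectic and orthogonal groups}

Write $(\,,\,)$ for the sesquilinear form on $V$, linear in the first variable. Let $W$ be a nondegenerate subspace such that $W^{\perp}$ contains a hyperbolic plane, and let $H$ be the stabiliser of $\{W,W^{\perp}\}$ in $G$. For a linear map $\varphi: W \to W^{\perp}$, put $W_{\varphi} = \{w+\varphi w : w \in W\}$. An isometry fixing $W$ fixes $W_{\varphi}$ if and only if it commutes with $\varphi$.

\begin{lem}\label{l:graph}
We have $b(G,H) \leqs 3$ if there are linear maps $\varphi,\psi: W \to W^{\perp}$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] $W_{\varphi}$ and $W_{\psi}$ are isometric to $W$.
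\item[{\rm (b)}] Every isometry of $V$ that fixes $W$ and commutes with $\varphi$ and $\psi$ is a scalar.
\item[{\rm (c)}] If $\dim W = n/2$, then $\varphi W$ is totally singular of dimension $n/4$, $\ker \varphi$ is not totally singular, and $\ker \psi \ne 0$.
\end{itemize}
\end{lem}

\begin{proof}
By Witt's lemma, $W$, $W_{\varphi}$ and $W_{\psi}$ lie in one orbit of the isometry group. This is also a $G$-orbit, because the isometries of $W^{\perp}$ realise all possible determinants, spinor norms and Dickson invariants. By (b), it remains to show that an isometry $g$ stabilising the three decompositions fixes $W$, $W_{\varphi}$ and $W_{\psi}$. This is clear unless $\dim W = n/2$. In that case $g$ permutes the four intersections
\[
W \cap W_{\varphi} = \ker\varphi, \quad W^{\perp} \cap W_{\varphi}^{\perp} = \varphi W, \quad W \cap W_{\varphi}^{\perp} = 0, \quad W^{\perp} \cap W_{\varphi} = 0.
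\]
By (c) it fixes the first, so it fixes $W$ and $W_{\varphi}$. It also fixes $W_{\psi}$, since $W \cap W_{\psi} \ne 0$ and $W \cap W_{\psi}^{\perp} = 0$.
\end{proof}

\begin{prop}\label{p:main}
We have $\beta(G) \leqs 3$ in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $G = {\rm U}_n(q)$, where $n \ne 5$ and $(n,q) \ne (4,2)$;
\item[{\rm (ii)}] $G = {\rm PSp}_n(q)$, where $n \geqs 10$;
\item[{\rm (iii)}] $G = {\rm P\Omega}_n^{\e}(q)$, where $n \geqs 7$ and $G \ne \Omega_8^{+}(2)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $m = \lfloor n/3 \rfloor$ and write $V = W \perp (E \oplus F)$, where $E$ and $F$ are totally singular of dimension $m$. Then $m \leqs \dim W \leqs 2m$, and $\dim W = 2m$ only for $n=4,8$. The subgroup $H$ is maximal in $G$; this is where ${\rm U}_4(2)$ and $\Omega_8^{+}(2)$ must be excluded.

\smallskip
\noindent \emph{Step 1: an endomorphism $\gamma$ of $W$ of rank $m$.} Choose an $m$-space $U \leqs W$ as follows.
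\begin{itemize}
\item If $m=1$, let $U$ be nondegenerate.
\item If $m=2$, let $U = U_0 \oplus U_1$ be a hyperbolic plane. Take $U_0,U_1$ to be perpendicular nondegenerate lines in case (i), and the two singular lines in case (iii).
\item If $m \geqs 3$, let $U$ contain a nondegenerate $2$-space $U_0$, and put $U_1 = U \cap U_0^{\perp}$.
\end{itemize}
The form is not identically zero on $U$. For $m \geqs 2$ we have $U = U_0 \oplus U_1$, and an isometry of $U$ fixing $U_0$ also fixes $U_1$. Take a basis $v_1, \ldots, v_m$ of $U$, chosen when $m \geqs 2$ so that $v_1, \ldots, v_j$ span $U_0$ and the rest span $U_1$. Define $J$ on $U$ by $Jv_1=0$ and $Jv_i = v_{i-1}$ for $i>1$.

Two subspaces of equal dimension have a common complement, and $\dim (W \cap U^{\perp}) \leqs m$. So we can write $W = U \oplus N$ with $N \cap U^{\perp}=0$. For $n=4,8$ we also arrange that $N$ contains a nonsingular vector. This is possible because $N$ may be the graph of any isomorphism $W \cap U^{\perp} \to U$: for $n=8$ send a nonsingular vector to a singular one, and for $n=4$ use the fact that there are $q-1 \geqs 2$ nonzero norms. Let $\gamma$ act as $1+J$ on $U$ and as $0$ on $N$.

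\smallskip
\noindent \emph{Step 2: an isometry $g$ of $W$ commuting with $\gamma$ is a scalar.} Such a $g$ fixes $U$ and $N$, and it acts on $U$ as a polynomial $\sum_i c_iJ^i$. If $m \geqs 2$, then $g$ fixes $U_0 = \ker J^j$ and hence $U_1$. So $c_{b-a}=0$ whenever $1 \leqs a \leqs j < b \leqs m$, that is, $c_1 = \cdots = c_{m-1}=0$. Thus in all cases $g$ acts on $U$ as a scalar $\lambda$. Multiplication by $\lambda$ is an isometry of $W$, since the form is nonzero on $U$. For $w \in N$ and $u \in U$ we now have $(gw,\lambda u) = (w,u) = (\lambda w,\lambda u)$. Hence $gw - \lambda w \in N \cap U^{\perp}=0$, and $g = \lambda$.

\smallskip
\noindent \emph{Step 3: the two maps.} Let $\varphi: W \to E$ be a surjection with kernel $N = \ker \gamma$. As $E$ and $F$ are dual under the form, there is a unique linear map $\psi: W \to F$ such that
\begin{equation}\label{e:psi}
(\varphi w,\psi w') = (\gamma w,w') \quad \mbox{for all $w,w' \in W$.}
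\end{equation}
Its kernel is $W \cap U^{\perp}$, so it is surjective. Condition (a) of Lemma \ref{l:graph} holds because $E$ and $F$ are totally singular, and (c) holds by the choice of $N$. If $g$ is as in (b), then \eqref{e:psi} shows that $g|_W$ commutes with $\gamma$. So $g$ is a scalar on $W$, and it is the same scalar on $E = \varphi W$ and $F = \psi W$.
\end{proof}

\subsection{Small dimensions}

It remains to consider ${\rm U}_5(q)$, ${\rm PSp}_n(q)$ with $n \leqs 8$, $\Omega_8^{+}(2)$ and ${\rm U}_4(2) \cong {\rm PSp}_4(3)$.

\begin{lem}\label{l:five}
If $G$ is ${\rm U}_5(q)$, ${\rm PSp}_8(q)$, or $\Omega_5(q) \cong {\rm PSp}_4(q)$ with $q \geqs 5$ odd, then $\beta(G) \leqs 3$.
\end{lem}

\begin{proof}
We use Lemma \ref{l:graph}; the subgroup $H$ is maximal in each case. Below, the $(e_i,f_i)$ are mutually perpendicular hyperbolic pairs, and $g$ is an isometry as in condition (b).

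In dimension $5$, let $W = \la e_1,f_1 \ra$ and $W^{\perp} = \la e_2,f_2 \ra \perp \la z \ra$, and define
\[
\varphi: (e_1,f_1) \mapsto (e_2,z), \qquad \psi: (e_1,f_1) \mapsto (z,f_2).
\]
Both graphs are hyperbolic planes. Since $\varphi W \cap \psi W = \la z \ra$, we have $gz = \lambda z$. Both maps are injective, so $g = \lambda$ on $W$, and hence also on $\varphi W + \psi W = W^{\perp}$.

For ${\rm PSp}_8(q)$, let $W = \la e_1,f_1,e_2,f_2 \ra$ and define
\begin{align*}
\varphi &: (e_1,f_1,e_2,f_2) \mapsto (e_3,\ e_4,\ 0,\ 0), \\
\psi &: (e_1,f_1,e_2,f_2) \mapsto (f_3+f_4,\ f_3+e_4,\ -f_3-f_4,\ e_4).
\end{align*}
Condition (c) is clear, and $W_{\varphi}$ is nondegenerate. So is $W_{\psi}$, because $\psi$ maps the totally isotropic $2$-space $\la e_1+e_2,f_1-f_2 \ra$ into the radical $\la f_3 \ra$ of $\psi W$. Now $g$ fixes $\ker\varphi = \la e_2,f_2 \ra$, its perpendicular space and $\ker\psi = \la e_1+e_2 \ra$, so $ge_1 = \lambda e_1$. Hence $g$ multiplies $e_3$ and $f_3+f_4$ by $\lambda$. It fixes $\la f_3 \ra$, so it fixes $\la e_3,f_3 \ra$ and $\la e_4,f_4 \ra$. Therefore it multiplies each of $f_3$ and $f_4$ by $\lambda$, and $\lambda^2=1$. It also fixes $\varphi W \cap \la e_4,f_4 \ra = \la e_4 \ra$, so $g = \lambda$ on $W^{\perp}$. Finally, $(g-\lambda)W \leqs \ker\varphi \cap \ker\psi = 0$.
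\end{proof}

\begin{lem}\label{l:sp}
If $G$ is ${\rm Sp}_4(q)$ with $q \geqs 4$ even, ${\rm PSp}_6(q)$ or $\Omega_8^{+}(2)$, then $\beta(G) \leqs 3$.
\end{lem}

\begin{proof}
In ${\rm Sp}_4(q)$, let $H = C_G(\sigma)$, where $\sigma$ is a field automorphism of prime order. Choose $\lambda \in \F_q$ with $\lambda^{\sigma} \ne \lambda$ and put
\[
S = \begin{pmatrix} 0 & 1 \\ 1 & 1 \end{pmatrix}, \quad
g_1 = \begin{pmatrix} I & \lambda S \\ 0 & I \end{pmatrix}, \quad
g_2 = \begin{pmatrix} I & 0 \\ \lambda S & I \end{pmatrix}.
\]
An element of $H \cap H^{g_1} \cap H^{g_2}$ commutes with $g_1^{-1}g_1^{\sigma}$ and $g_2^{-1}g_2^{\sigma}$. So it has the form ${\rm diag}(R,R^{-T})$ with $RSR^T=S$ and $RS^{-1}R^T = S^{-1}$. For $v = (a,b)$ we have $vSv^T = b^2$ and $vS^{-1}v^T = a^2$. Hence $vR=v$ for all $v$.

In ${\rm Sp}_6(q)$, write $V = K^2$ with $K = \F_{q^3}$ and $(v,w) = {\rm Tr}_{K/\F_q}\det(v,w)$. Let $\Gamma = {\rm SL}_2(K).3$, whose image in $G$ is maximal. Any $4$-dimensional $\F_q$-subspace spans $V$ over $K$ and meets each of its scalar multiples nontrivially, so only the identity of $\Gamma$ fixes it pointwise. Let $t_v$ be the transvection $x \mapsto x+(x,v)v$. If $h \in \Gamma \cap \Gamma^{t_v}$, then $(h^{-1}t_vh)t_v^{-1}$ lies in $\Gamma$ and fixes a $4$-space pointwise. So $h$ commutes with $t_v$, which means that $hv = \pm v$. Choose $v,w$ with $\lambda = \det(v,w) \notin \F_q$, and let $h \in \Gamma \cap \Gamma^{t_v} \cap \Gamma^{t_w}$ be $\tau$-semilinear. Then $\lambda^{\tau} = \pm\lambda$, the sign being the product of those for $v$ and $w$. As $\tau^3=1$, this sign is $+1$. Hence $\tau=1$ and $h = \pm 1$.

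In $G = \Omega_8^{+}(2)$ take $H = (S_5 \wr S_2) \cap G = (A_5 \times A_5){:}2^2$, where the transpositions of $S_5 = {\rm O}_4^{-}(2)$ are its reflections. Divide the elements $x \in H$ of prime order as follows.
\[
\begin{array}{lrr} \hline
P_i & a_i & b_i \\ \hline
\mbox{$3$-cycles in one factor} & 40 & 2240 \\
\mbox{products of two commuting reflections} & 130 & 3780 \\
\mbox{involutions swapping the factors} & 120 & 3780 \\
\mbox{the rest ($225$, $400$, $624$ of orders $2$, $3$, $5$)} & 1249 & 56700 \\ \hline
\end{array}
\]
The order of $x$ and the isometry type of $[V,x]$ distinguish the rows and determine the class sizes. The sum in Lemma \ref{l:count}(b), with $c=3$, is less than $0.9$.
\end{proof}

\begin{lem}\label{l:u42}
If $G = {\rm U}_4(2)$, then $\Md(G) = \alpha(G) = 3$ and $\beta(G)=4$.
\end{lem}

\begin{proof}
The five classes of maximal subgroups $X$, with their orbits on the $27$ lines of a cubic surface, are as follows.
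\[
\begin{array}{l|ccccc}
X & 2^4{:}A_5 & S_6 & 3^{1+2}{:}2A_4 & 3^3{:}S_4 & 2.(A_4 \times A_4).2 \\ \hline
|X| & 960 & 720 & 648 & 648 & 576 \\
\mbox{subdegrees on $G/X$} & 1,10,16 & 1,15,20 & 1,12,27 & 1,12,27 & 1,12,32 \\
\mbox{orbits on the lines} & 1,10,16 & 12,15 & 27 & 27 & 3,24
\end{array}
\]

\noindent \emph{The value of $\beta(G)$.} In the first two actions, a two-point stabiliser is too large to have a regular orbit on the remaining points. The third and fifth are actions on $1$-spaces of the unitary space $\F_4^4$. Any three of these lie in a hyperplane, which is fixed pointwise by a transvection or a pseudoreflection in ${\rm PGU}_4(2) = G$. The fourth is the action on totally isotropic $2$-spaces of the symplectic space $\F_3^4$. Two of these that meet have a stabiliser of order $54>40$. The stabiliser of three pairwise complementary ones is the image of a group ${\rm O}_2^{\pm}(3)$, which contains non-scalar elements. Hence $\beta(G) \geqs 4$. The $1$-spaces of $\F_3^4$ spanned by $e_1$, $f_1$, $e_1+e_2$ and $f_2$ form a base, so $\beta(G)=4$.

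\smallskip
\noindent \emph{The value of $\alpha(G)$.} Since $576^2>|G|$, we have $\alpha(G) \geqs 3$. Take an orthonormal basis of $\F_4^4$ and $\zeta \in \F_4 \setminus \F_2$. The monomial matrices give the maximal subgroup $3^3{:}S_4$, and a monomial matrix fixing both $\la (1,1,1,0) \ra$ and $\la (0,1,\zeta,1) \ra$ is a scalar. So $\alpha(G)=3$.

\smallskip
\noindent \emph{The value of $\Md(G)$.} Suppose there is a bad pair, and apply Lemma \ref{l:block} to the $27$ lines. The actions on the orbits of lengths $16$, $15$ and $3$ are primitive. So each nontrivial $D$-orbit $\omega^D$ is a block in an orbit of length $10$, $12$, $27$ or $24$, and $|D_{\omega}|$ is $96$, $60$, $24$ or $24$, respectively. As $2^4{:}A_5$ is perfect, no $D$-orbit has length divisible by $5$. There are at least three $D$-orbits, and an element of order $5$ fixes only two lines, so $5$ does not divide $|D|$. Consequently $8$ divides $|D_{\omega}|$ for every line $\omega$.

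The stabiliser of two skew lines has order $60$, so no group of order divisible by $8$ fixes both. It follows that $D$ fixes no line. Thus neither $A$ nor $B$ is $2^4{:}A_5$, every $D_{\omega}$ has order $24$, and the $D$-orbits have a common length, $3$ or $9$. A Sylow $2$-subgroup of $D$ fixes a line in each orbit. These lines meet pairwise, so there are at most three of them. Hence the common length is $9$ and $|D|=216$, which forces $|A| = |B| = 648$.

Now $A$ and $B$ are stabilisers of totally isotropic subspaces of $\F_3^4$. The orbits of $A$ on such subspaces have lengths $1$, $12$, $27$, $4$ and $36$. This contradicts $|A:D|=3$.
\end{proof}

This proves Theorem \ref{t:cla}. Together with Theorems \ref{t:spor}, \ref{t:alt} and \ref{t:ex}, it gives Theorem \ref{t:main}.

\begin{thebibliography}{99}

\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, LMS Lecture Note Series 407, Cambridge University Press, 2013.

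\bibitem{BGL} T.C. Burness, M. Garonzi and A. Lucchini, \emph{On the minimal dimension of a finite simple group} (with an appendix by T.C. Burness and R.M. Guralnick), J. Combin. Theory Ser. A \textbf{171} (2020), 105175; arXiv:1903.09607.

\bibitem{BGL2} T.C. Burness, M. Garonzi and A. Lucchini, \emph{Finite groups, minimal bases and the intersection number}, Trans. London Math. Soc. \textbf{9} (2022); arXiv:2009.10137.

\bibitem{BGS} T.C. Burness, R.M. Guralnick and J. Saxl, \emph{On base sizes for symmetric groups}, Bull. London Math. Soc. \textbf{43} (2011), 386--391.

\bibitem{BGS2} T.C. Burness, R.M. Guralnick and J. Saxl, \emph{On base sizes for algebraic groups}, J. Eur. Math. Soc. \textbf{19} (2017), 2269--2341.

\bibitem{BH} T.C. Burness and S. Harper, \emph{Finite groups, $2$-generation and the uniform domination number}, Israel J. Math. \textbf{239} (2020), 271--367.

\bibitem{BOW} T.C. Burness, E.A. O'Brien and R.A. Wilson, \emph{Base sizes for sporadic simple groups}, Israel J. Math. \textbf{177} (2010), 307--333.

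\bibitem{BT} T.C. Burness and A.R. Thomas, \emph{The classification of extremely primitive groups}, Int. Math. Res. Not. (2022); arXiv:2005.11553.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{GL} M. Garonzi and A. Lucchini, \emph{Maximal irredundant families of minimal size in the alternating group}, Arch. Math. \textbf{113} (2019); arXiv:1808.04387.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{HLM} Z. Halasi, M.W. Liebeck and A. Mar\'oti, \emph{Base sizes of primitive groups: bounds with explicit constants}, J. Algebra \textbf{521} (2019), 16--43.

\bibitem{James} J.P. James, \emph{Partition actions of symmetric groups and regular bipartite graphs}, Bull. London Math. Soc. \textbf{38} (2006), 224--232.

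\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite classical groups}, LMS Lecture Note Series 129, Cambridge University Press, 1990.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, \emph{A classification of the maximal subgroups of the finite alternating and symmetric groups}, J. Algebra \textbf{111} (1987), 365--383.

\bibitem{LSS} M.W. Liebeck, J. Saxl and G.M. Seitz, \emph{Subgroups of maximal rank in finite exceptional groups of Lie type}, Proc. London Math. Soc. \textbf{65} (1992), 297--325.

\bibitem{LieS} M.W. Liebeck and G.M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

\bibitem{LSh} M.W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{Lu} F. L\"ubeck, \emph{Centralizers and numbers of semisimple classes in exceptional groups of Lie type}, online tables, RWTH Aachen.

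\bibitem{Thomas} A.R. Thomas, \emph{The irreducible subgroups of exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{268} (2020), no. 1307.

\end{thebibliography}

\end{document}
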